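\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}

\title{Simultaneous first-price auctions beat $1-1/e$\\ when bidders have bounded demand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A common way to sell many items is to run a separate first-price auction for each. For unit-demand bidders with independent types, every Bayes-Nash equilibrium is known to achieve a $1-1/e$ fraction of the optimal welfare (Syrgkanis and Tardos, STOC 2013). The examples that match this bound either forbid bidding on more than one item or use bidders who want very many items. This leaves open whether the bound is tight for unit-demand bidders.

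We show that it is not. For every $k$ there is a constant $c_k>0$ such that, if valuations are submodular and no bidder has use for more than $k$ items, then every equilibrium achieves a $1-1/e+c_k$ fraction of the optimal welfare. The constant does not depend on the numbers of bidders and items or on the priors, and the guarantee extends to approximate equilibria. The proof studies the slack in a semi-smoothness inequality introduced for sponsored search auctions. We also construct unit-demand markets whose equilibrium welfare approaches a $1-1/e+1/e^2\approx0.767$ fraction of the optimum, so these markets can be less efficient than any single-item first-price auction with independent values.
\end{abstract}

\section{Introduction}

Houses, leases and used cars are typically sold in separate auctions that run at the same time. A buyer wants only one item, but several would do. She must decide which auctions to enter, knowing that a single bid may leave her with nothing and that several bids may leave her paying for items she cannot use. The standard model of these preferences is the assignment model of Shapley and Shubik \cite{SS}, in which bidders are \emph{unit-demand}. The simplest way to sell to such bidders is to run \emph{simultaneous first-price auctions}, one for each item.

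This game has been studied since 1979 \cite{EW}, and it is the leading multi-item example in the survey of Roughgarden, Syrgkanis and Tardos \cite[Section 3]{RST}. When types are independent, every Bayes-Nash equilibrium achieves at least a $1-1/e$ fraction of the optimal welfare \cite{ST}. We ask: \emph{can the equilibria of a unit-demand market really be this inefficient?}

\paragraph{The barrier at $e/(e-1)$.}
The \emph{price of anarchy} is the worst ratio between optimal and equilibrium welfare, so the guarantee above bounds it by $e/(e-1)\approx1.582$. Two constructions attain this ratio, and each leaves the model. Engelbrecht-Wiggans and Weber \cite{EW} use unit-demand bidders but allow each to bid on only one item. Without that restriction, a bidder in their example could obtain an item almost for free by placing tiny bids everywhere. Christodoulou, Kov\'acs, Sgouritsa and Tang \cite{CKST} allow arbitrary bids, but their bidders have submodular valuations that are additive over very large bundles. To our knowledge, neither a matching example nor a better bound was known for unit-demand bidders who may bid freely.

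\paragraph{Semi-smoothness and its slack.}
Our starting point is the analysis of the generalized second price auction by Caragiannis et al.\ \cite{GSP}. They let a bidder shade her value by a random factor $\theta$ with density $1/(1-\theta)$. The resulting deviation is good against every competing bid, a property they call \emph{semi-smoothness}. They then combine the deviation inequalities with the payments to bound the welfare.

We use the same deviation, together with the fact that its support reaches down to zero. If the resulting bound is nearly tight, then almost every bid in the support is almost a best response, including the very low ones. A bidder can therefore bid next to nothing on her optimal bundle at almost no loss. She can then add a second low bid, on an item that she competes for in equilibrium, and this must not help her either.

\paragraph{Correlated prices.}
The second bid is useless only if the two items tend to be cheap at the same time. Such correlation can arise even with independent types, since one competitor may bid on both items. This is what happens in the example of \cite{CKST}. We show that a nearly tight equilibrium needs arbitrarily large families of items that attract the same competitors. A bidder with bounded demand will not pay for bids on a whole such family.

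\subsection{Our results}
A valuation has \emph{demand at most $k$} if every bundle contains an equally valuable subset of at most $k$ items. The case $k=1$ is unit demand.
\begin{itemize}
\item For every $k$, the price of anarchy for submodular bidders with demand at most $k$ is strictly below $e/(e-1)$ (Theorem~\ref{thm:main}). This holds for arbitrary independent priors, for any numbers of bidders and items, and for approximate equilibria. No assumption on overbidding is needed.
\item The same conclusion holds for arbitrary submodular valuations when the number of bidders is bounded (Theorem~\ref{thm:n}). Together with \cite{CKST}, this shows that the ratio $e/(e-1)$ can be approached if and only if both the demand and the number of bidders are allowed to grow.
\item For unit-demand bidders the price of anarchy is at least $(1-1/e+1/e^2)^{-1}\approx1.303$ (Theorem~\ref{thm:lb}). The best earlier lower bound that we know is the single-item value, about $1.157$ \cite{JL}.
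\end{itemize}
These results settle whether $e/(e-1)$ is tight, but they do not determine the exact price of anarchy. The improvement given by our proof is extremely small, and we do not compute it. Section~\ref{sec:main} develops the tools and proves the easier Theorem~\ref{thm:n}. The remaining steps for Theorem~\ref{thm:main} are in Appendix~\ref{app}.

\subsection{Related work}
Bikhchandani \cite{B} showed that pure equilibria of simultaneous first-price auctions are efficient under full information. The Bayesian price of anarchy of item bidding was first studied by Christodoulou, Kov\'acs and Schapira \cite{CKS} for second prices, and by Hassidim et al.\ \cite{HKMN} for first prices. Syrgkanis and Tardos \cite{ST} proved the bound of $e/(e-1)$ for fractionally subadditive valuations, and Feldman et al.\ \cite{FFGL} proved a bound of $2$ for subadditive ones. Christodoulou et al.\ \cite{CKST} showed that both are tight. They also identified the worst-case price distribution, and Lemma~\ref{lem:slack} below is a stability version of their calculation.

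Smoothness is due to Roughgarden \cite{R}. The randomized deviation that we use comes from Lucier and Paes Leme \cite{LP} and Caragiannis et al.\ \cite{GSP}, and was applied to first-price auctions in \cite{ST}. Choosing a target bundle by resampling the other bidders' types is also standard \cite{CKS,ST,RST}. Semi-smoothness has recently given tight bounds for bidders with budgets \cite{KST}.

For a single item with independent values, Hoy, Taggart and Wang \cite{HTW} raised the welfare guarantee from $1-1/e$ to $0.743$, and Jin and Lu \cite{JL} found the exact value $1-1/e^2$. With one item, the surplus of the bidders who set the price is welfare that smoothness leaves uncounted. With several items this is no longer so, because each of those bidders may have an optimal item of her own, to which her surplus has already been charged. Independence is essential in their results and in ours: with correlated values, $1-1/e$ is tight for a single item \cite[Section 2]{RST}.

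Feige and Vondr\'ak \cite{FV} beat $1-1/e$ for submodular welfare maximization without incentives. Their rounding gives players a second chance at unclaimed items, and our second bid plays a similar role.

\section{Model and Equilibrium Concepts}

There are $n$ bidders and $m$ items. Bidder $i$ has a monotone submodular valuation $v_i$ with $v_i(\emptyset)=0$. She submits a bid $b_{ij}\ge0$ for each item $j$. Each item goes to a highest bidder, who pays her bid. Ties are broken by any rule, possibly randomized, that depends only on the bids for that item. Utility is value minus payment.

We write $v(j)$ for $v(\{j\})$, $v(j\mid T)$ for $v(T\cup\{j\})-v(T)$, and $w(T)$ for $\sum_{j\in T}w_j$. If a set $S$ is ordered and $S_{<j}$ denotes the items before $j$, the \emph{marginal weights} of $S$ are $w_j=v(j\mid S_{<j})$. They satisfy $w(S)=v(S)$ and, by submodularity, $w(T)\le v(T)$ for all $T\subseteq S$.

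\subsection{Bayesian setting}
Valuations are drawn independently from commonly known distributions, and a strategy maps a valuation to a distribution over bid vectors. Full information is the case of point distributions. We write $SW$ for the expected welfare of a strategy profile, and $OPT$ for the expected optimal welfare, which we assume is positive and finite.

A bidder's \emph{regret} is the supremum of her expected gain from changing strategy. A profile is an \emph{$\epsilon$-equilibrium} if the regrets sum to at most $\epsilon\cdot OPT$. Bayes-Nash equilibria are the case $\epsilon=0$, and the price of anarchy is the supremum of $OPT/SW$ over them.

\subsection{Prices and deviations}
Fix a strategy profile. Let $p_j=\max_\ell b_{\ell j}$ and $p_{ij}=\max_{\ell\ne i}b_{\ell j}$, with distribution functions $F_j\le F_{ij}$. Let $R_j=\E[p_j]$. Let $u_i^*$ be the supremum of the expected utility that bidder $i$ can obtain given her type, and put $U^*=\sum_i\E[u_i^*]$. Since welfare is utility plus revenue, every $\epsilon$-equilibrium satisfies
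\begin{equation}\label{eq:basic}
U^*+\sum_jR_j\le SW+\epsilon\cdot OPT.
\end{equation}

When a deviating bidder bids $x$ on $j$, we let her win exactly when $p_{ij}\le x$. This is the limit of bids slightly above $x$, so her utility is still at most $u_i^*$. Define
\[
\varphi_{ij}(w)=\sup_{0\le x\le w}(w-x)F_{ij}(x).
\]
If $w$ gives the marginal weights of a set $T$ under $v_i$, bidding separately on each item of $T$ shows that
\begin{equation}\label{eq:phi}
u_i^*\ge\sum_{j\in T}\varphi_{ij}(w_j).
\end{equation}

\subsection{Optimal bundles}
Fix an optimal allocation for each valuation profile. When demand is at most $k$, choose it with at most $k$ items per bidder. Bidder $i$ draws fresh types for her opponents and lets $S_i$ be her bundle in the resulting optimal allocation. Let $w_{ij}$, for $j\in S_i$, be its marginal weights. The triple $(v_i,b_i,S_i)$ is independent of the other bids.

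This triple has the same distribution if $S_i$ is computed from the true types instead. We call that construction the \emph{true coupling}. Under it the bundles are disjoint, so $\sum_i\prob[j\in S_i]\le1$ for every $j$. Also $\sum_i\E[v_i(S_i)]=OPT$.

\section{Semi-Smoothness and the Price of Anarchy with Bounded Demand}\label{sec:main}

Throughout, $\lambda=1-1/e$.

\begin{theorem}\label{thm:main}
For every $k\ge1$ there is $c_k>0$ with the following property. If the valuations are independent, submodular and of demand at most $k$, then every $c_k$-equilibrium of simultaneous first-price auctions satisfies
\[
SW\ge\Big(1-\frac1e+c_k\Big)\,OPT.
\]
\end{theorem}

\paragraph{The slack in the semi-smoothness inequality.}
For a bidder $i$, an item $j$ and a weight $w\ge0$, define the \emph{slack}
\[
D_{ij}(w)=\varphi_{ij}(w)+R_j-\lambda w.
\]
Semi-smoothness says that the slack is nonnegative. The next lemma also describes what a small slack implies.

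\begin{lemma}\label{lem:slack}
Write $\varphi=\varphi_{ij}(w)$ and $D=D_{ij}(w)$. Then:
\begin{enumerate}
\item[(a)] $D\ge0$;
\item[(b)] $F_j(x)\ge\varphi/w-D/x$ whenever $0<x\le\lambda w$;
\item[(c)] $|\varphi-w/e|\le\sqrt{2wD}$;
\item[(d)] $\varphi\ge\frac34w-3R_j$ and $w\le9D+18R_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The case $w=0$ is trivial. Draw $\theta\in[0,\lambda]$ with density $1/(1-\theta)$ and bid $\theta w$. Against any fixed price $p$, a bidder of value $w$ then has expected utility
\[
\int_0^\lambda w\,\mathbf 1\{\theta w\ge p\}\,d\theta=\lambda w-p+(p-\lambda w)^+.
\]
Taking the expectation over $p=p_j$ and subtracting from $\varphi$ gives
\begin{equation}\label{eq:slack}
D=\int_0^\lambda\Big(\frac{\varphi}{1-\theta}-wF_j(\theta w)\Big)d\theta+\E\big[(p_j-\lambda w)^+\big].
\end{equation}
The integrand is nonnegative by the definition of $\varphi$, which proves (a). For $\theta\le x/w$ the integrand is at least $\varphi-wF_j(x)$, which proves (b).

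For (c), put $y=\varphi/w\in[0,1]$ and $h(y)=1/e+y\ln y$. If $y\ge1/e$, then the integral in \eqref{eq:slack} is at least
\[
w\int_{1-y}^{\lambda}\Big(\frac{y}{1-\theta}-1\Big)d\theta=w\,h(y).
\]
If $y<1/e$, then $F_j(x)\le\varphi/(w-x)$ shows that the last term of \eqref{eq:slack} is at least
\[
\int_{\lambda w}^{w-\varphi}\Big(1-\frac{\varphi}{w-x}\Big)dx=w\,h(y).
\]
Since $h(1/e)=h'(1/e)=0$ and $h''\ge1$ on $(0,1]$, we have $h(y)\ge(y-1/e)^2/2$. This proves (c).

For (d), Markov's inequality gives $F_j(4R_j)\ge3/4$. Hence $\varphi\ge\frac34(w-4R_j)$, which is trivial when $w<4R_j$. The second claim follows because $\frac34-\lambda>\frac19$.
\end{proof}

Let $\Phi=\sum_i\E\big[\sum_{j\in S_i}\varphi_{ij}(w_{ij})\big]$, so that $\Phi\le U^*$ by \eqref{eq:phi}. Under the true coupling, let $D_j=D_{ij}(w_{ij})$ if $j\in S_i$, and let $D_j=R_j$ if $j$ is unallocated. By \eqref{eq:basic},
\begin{equation}\label{eq:sum}
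0\le\sum_j\E[D_j]=\Phi+\sum_jR_j-\lambda\cdot OPT\le SW-(\lambda-\epsilon)\,OPT.
\end{equation}
This is the known bound of $e/(e-1)$. To improve it, we examine profiles for which it is nearly tight.

\paragraph{Nearly tight equilibria.}
\begin{defn}
A \emph{critical sequence} is a sequence of markets with independent submodular valuations and $OPT=1$, each with a $(\delta/2)$-equilibrium of welfare $SW\le\lambda+\delta/2$, where $\delta>0$ tends to $0$ along the sequence.
\end{defn}

Theorem~\ref{thm:main} says that no critical sequence has bounded demand. For the rest of this section we fix a critical sequence and put $\zeta=\delta^{1/4}$. The notation $o(1)$ refers to this sequence, and numerical inequalities are asserted for all sufficiently small $\delta$.

From \eqref{eq:basic} and \eqref{eq:sum},
\begin{equation}\label{eq:tight}
U^*+\sum_jR_j\le\lambda+\delta,\qquad\sum_j\E[D_j]\le\delta,\qquad U^*\le\Phi+\delta.
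\end{equation}
Lemma~\ref{lem:slack}(c) and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:cs}
\sum_i\E\Big[\sum_{j\in S_i}\big|\varphi_{ij}(w_{ij})-w_{ij}/e\big|\Big]\le\sqrt{2\delta}.
\end{equation}
Thus $\Phi=1/e+o(1)$, so $\sum_jR_j=1-2/e+o(1)$ and in particular $\frac14\le\sum_jR_j\le1$.

Call item $j$ \emph{good} if $R_j>0$ and $D_{ij}(w)\le\zeta^2R_j$ for some $i$ and $w$. Call $j\in S_i$ \emph{typical} if this holds for bidder $i$ with $w=w_{ij}$. A bid on $j$ is \emph{high} if it exceeds $R_j/2$, and $z_{ij}$ denotes the probability that $b_{ij}$ is high.

\begin{lemma}\label{lem:good}
The items that are not good have total revenue $o(1)$. The expected sum of $w_{ij}$ over all $i$ and all atypical $j\in S_i$ is $o(1)$. Every typical $j\in S_i$ has $w_{ij}\le4R_j$. Every good item $j$ satisfies
\[
F_j(\zeta R_j)\ge\frac1e-2\zeta\ge\frac13,\qquad
0.55\le\sum_iz_{ij}\le1.1,\qquad
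\sum_i\prob\big[\zeta R_j<b_{ij}\le R_j/2\big]\le0.19.
\]
\end{lemma}
\begin{proof}
An item that is unallocated or atypical has $R_j\le D_j/\zeta^2$. The first two claims follow from $\sum_j\E[D_j]\le\zeta^4$ and Lemma~\ref{lem:slack}(d).

Now suppose that $R_j>0$ and $D=D_{ij}(w)\le\zeta^2R_j$, and write $\varphi=\varphi_{ij}(w)$. Since $R_j=\lambda w-\varphi+D$, Lemma~\ref{lem:slack}(c) gives
\[
|R_j-(1-2/e)w|\le\zeta\sqrt{2wR_j}+\zeta^2R_j.
\]
As $1/(1-2/e)\approx3.78$, this forces $3R_j\le w\le4R_j$, and then $|\varphi/w-1/e|\le\zeta$. By Lemma~\ref{lem:slack}(b), $F_j(\zeta R_j)\ge1/e-2\zeta$. Also
\[
F_j(R_j/2)\le\frac{\varphi}{w-R_j/2}\le\frac65\Big(\frac1e+\zeta\Big)\le0.45.
\]
Hence $\sum_iz_{ij}\ge0.55$ by the union bound. Bids are independent across bidders, and $a-a'\le\ln(a/a')$ for $0<a'\le a\le1$. Therefore $\sum_iz_{ij}\le-\ln F_j(R_j/2)\le1.1$, and the last sum in the lemma is at most
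\[
\ln\frac{F_j(R_j/2)}{F_j(\zeta R_j)}\le\ln\frac65+o(1)\le0.19.\qedhere
\]
\end{proof}

\paragraph{Three deviations.}
Let $X_i$ be the set of good items on which bidder $i$ bids high. By Lemma~\ref{lem:good}, $\sum_i\E[R(X_i)]\le1.1$. For a set $Y$ of items, define
\[
P_i=\{j\in S_i:p_{ij}\le\zeta w_{ij}\},\qquad L_i(Y)=\{j\in Y:p_{ij}\le\zeta R_j\}.
\]
These are the items that very low bids would win in $S_i$ and in $Y$.

\begin{lemma}\label{lem:dev}
For each $i$, let $Y_i\subseteq X_i$ be a function of $(v_i,b_i,S_i)$. Then:
\begin{enumerate}
\item[(a)] $\sum_i\E[R(Y_i)]\le6\sum_i\E[v_i(Y_i)]+o(1)$;
\item[(b)] $\sum_i\E[v_i(Y_i)]\le27\sum_i\E[R(Y_i)]+o(1)$;
\item[(c)] $\sum_i\E\big[v_i(P_i\cup L_i(Y_i))-w_i(P_i)\big]=o(1)$, and the expression in brackets is always nonnegative.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let bidder $i$ follow her strategy but replace her bids on $Y_i$ by zero. Each of these bids exceeds $R_j/2$ and wins with probability at least $F_j(\zeta R_j)\ge1/3$. She saves at least $R(Y_i)/6$ in expectation and loses value at most $v_i(Y_i)$. The regrets sum to $o(1)$.

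(b) Apply \eqref{eq:phi} to $Y_i\cup S_i$, with the items of $Y_i$ ordered first. Use Lemma~\ref{lem:slack}(d) on $Y_i$ and Lemma~\ref{lem:slack}(a) on $S_i\setminus Y_i$. This gives
\[
u_i^*\ge\tfrac34v_i(Y_i)-3R(Y_i)+\lambda\big(v_i(S_i)-v_i(Y_i)\big)-R(S_i).
\]
Sum over $i$ and take expectations. By \eqref{eq:tight},
\[
\big(\tfrac34-\lambda\big)\sum_i\E[v_i(Y_i)]\le3\sum_i\E[R(Y_i)]+\delta,
\]
and $\frac34-\lambda>\frac19$.

(c) Let bidder $i$ bid $\zeta w_{ij}$ on $S_i$ and $\zeta R_j$ on $Y_i$, using the larger bid where both apply. She wins $P_i\cup L_i(Y_i)$, and the expected payments of all these deviations sum to at most $2.1\zeta$. Hence
\[
\sum_i\E[v_i(P_i\cup L_i(Y_i))]\le U^*+2.1\zeta\le\Phi+o(1).
\]
On the other hand, Lemma~\ref{lem:slack}(b) with $x=\zeta w_{ij}$ gives $\sum_i\E[w_i(P_i)]\ge\Phi-\delta/\zeta$. Nonnegativity holds because $v_i(P_i)\ge w_i(P_i)$.
\end{proof}

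\paragraph{Prices are set by many bidders.}
A bidder who often bids high on an item sees less competition there than everyone else does. A low bid on that item would then be profitable for her.

\begin{lemma}\label{lem:diffuse}
Fix $z_0>0$. The good items $j$ with $\max_iz_{ij}\ge z_0$ have total revenue $o(1)$.
\end{lemma}
\begin{proof}
Let $Y_i=\{j\in X_i:z_{ij}\ge z_0\}$. For $j\in Y_i$, independence gives
\[
F_{ij}(\zeta R_j)=\frac{F_j(\zeta R_j)}{\prob[b_{ij}\le\zeta R_j]}\ge\Big(\frac1e-2\zeta\Big)(1+z_0)\ge\frac1e+\frac{z_0}4.
\]
Condition on $(v_i,b_i,S_i)$. Let $y$ be the marginal weights of $Y_i$, and for $j\in S_i$ let $w'_j=v_i(j\mid Y_i\cup(S_i)_{<j})$. By submodularity,
\[
v_i(P_i\cup L_i(Y_i))\ge y(L_i(Y_i))+w'(P_i),\qquad0\le w'_j\le w_{ij},\qquad\sum_{j\in S_i}(w_{ij}-w'_j)\le v_i(Y_i).
\]
Write $\pi_j=F_{ij}(\zeta w_{ij})$ for the probability that $j\in P_i$. Then
\begin{align*}
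\E\big[v_i(P_i\cup L_i(Y_i))-w_i(P_i)\big]
&\ge\Big(\frac1e+\frac{z_0}4\Big)v_i(Y_i)-\sum_{j\in S_i}(w_{ij}-w'_j)\pi_j\\
&\ge\frac{z_0}4v_i(Y_i)-\sum_{j\in S_i}w_{ij}\Big(\pi_j-\frac1e\Big)^+.
\end{align*}
The definition of $\varphi_{ij}$ gives $w_{ij}\pi_j\le\varphi_{ij}(w_{ij})+\zeta w_{ij}$. By \eqref{eq:cs}, the last sum therefore contributes $o(1)$ after taking expectations and summing over $i$.

Lemma~\ref{lem:dev}(c) now gives $\sum_i\E[v_i(Y_i)]=o(1)$, and Lemma~\ref{lem:dev}(a) gives $\sum_i\E[R(Y_i)]=o(1)$. Each item in the statement contributes at least $z_0R_j$ to this sum.
\end{proof}

This already handles a bounded number of bidders.

\begin{theorem}\label{thm:n}
For every $n$ there is $c>0$ such that, with at most $n$ independent submodular bidders, every $c$-equilibrium satisfies $SW\ge(1-1/e+c)\,OPT$.
\end{theorem}
\begin{proof}
Otherwise there is a critical sequence with at most $n$ bidders. By Lemma~\ref{lem:good}, every good item has $\max_iz_{ij}\ge0.55/n$, and the good items have total revenue at least $1/4-o(1)$. This contradicts Lemma~\ref{lem:diffuse}.
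\end{proof}

For Theorem~\ref{thm:main} we use Lemma~\ref{lem:diffuse} differently. It implies that any fixed number of bidders may bid high on the same item, with probability bounded away from zero. These bidders have disjoint optimal bundles, and Lemma~\ref{lem:dev}(c) forces each bundle to contain an item whose high bidders also bid on the common item. Appendix~\ref{app} shows that bounded demand does not allow so many such items.

\section{Inefficient Equilibria with Unit-Demand Bidders}

\begin{theorem}\label{thm:lb}
The price of anarchy of simultaneous first-price auctions with independent unit-demand bidders is at least $(1-1/e+1/e^2)^{-1}\approx1.303$.
\end{theorem}
\begin{proof}
Take two groups, each with $N\ge2$ bidders and $N$ items, and put
\[
w=1-\frac1N,\qquad f=w^N,\qquad f_1=w^{N-1},\qquad a=1-wf.
\]
Each bidder has her own \emph{home} item in her group, which she values at $w$. Her type is a uniformly random \emph{away} item in the other group, which she values at $1$. All other items are worthless to her. Ties on an item are broken in favor of the bidder whose home it is.

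Every bidder bids zero on all items except her away item. There she bids from the atomless distribution $G$ on $[0,a(1-f_1)]$ for which $H=w+G/N$ satisfies
\[
(a-x)H(x)^{N-1}=af_1.
\]

We check that this is an equilibrium. The highest competing bid has distribution $H^N$ on a bidder's home item and $H^{N-1}$ on her away item. The two are independent, since the positive bids on them come from different groups.

It suffices to consider bids $x$ at home and $y$ away in $[0,a(1-f_1)]$. The bid $y=0$ is no better than the limit of small positive bids. Put $h=H(x)\ge w$ and $s=H(y)^{N-1}\ge f_1$. The expected payments are $a(h^N-f_1h)$ and $a(s-f_1)$, and the expected value is $s+wh^N(1-s)$. The expected utility is therefore
\[
wh^N-ws(h^N-f)+af_1-a(h^N-f_1h).
\]
At $x=0$ we have $h=w$, and the utility is $wf+af_1$ for every $s$. For $h>w$ the utility is largest at $s=f_1$, where its derivative in $h$ is
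\[
Nh^{N-1}\big(w(1-f_1)-a\big)+af_1\le-ah^{N-1}+af_1\le0.
\]
The first inequality uses $1-f_1\le a$. Hence no deviation is profitable.

Each item receives a positive bid with probability $1-f$. By symmetry, a bidder wins her away item with probability $1-f$. Independently, she wins her home item with probability $f$. The welfare per bidder is thus $1-f+wf^2$, while sending everyone home gives $w$. As $N\to\infty$, the ratio of the two tends to $1-1/e+1/e^2$.
\end{proof}

\appendix
\section{Improved Bound for Bidders with Bounded Demand}\label{app}

We now prove Theorem~\ref{thm:main}. Suppose that it fails for some $k$. Then there is a critical sequence with demand at most $k$, and all the lemmas of Section~\ref{sec:main} apply to it. Fix the constants
\[
K=10^5k,\qquad M=660kK,\qquad z_0=\frac1{4(M+1)}.
\]
Note that $z_0\le1/(40k)$. Call an item $j$ \emph{diffuse} if it is good and $z_{ij}<z_0$ for all $i$. By Lemmas~\ref{lem:good} and~\ref{lem:diffuse}, the items that are not diffuse have total revenue $o(1)$.

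\begin{defn}
Let $t$ be a diffuse item. A diffuse item $j$ is a \emph{shadow} of $t$ if
\[
R_j\ge\frac{R_t}{96k}\qquad\text{and}\qquad\sum_\ell\prob\big[b_{\ell j}>R_j/2,\ b_{\ell t}\le\zeta R_t\big]\le0.1.
\]
We write $\A(t)$ for the set of shadows of $t$.
\end{defn}

Informally, $j$ is not much cheaper than $t$, and most bidders who bid high on $j$ also compete for $t$. Every diffuse item is a shadow of itself. The proof has three steps.
\begin{itemize}
\item Step 1: Items that account for most of the revenue have at most $M$ shadows.
\item Step 2: Almost every high bid on an item $t$ comes from a bidder whose optimal bundle contains a shadow of $t$.
\item Step 3: With probability bounded away from zero, an item receives more than $M$ high bids. Since optimal bundles are disjoint, this contradicts the first two steps.
\end{itemize}

\paragraph{Step 1: Most items have few shadows.}
Let
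\[
X_i^1=\{j\in X_i:R_j<R(X_i)/K\}.
\]
Choose $B_i\subseteq X_i^1$ with $|B_i|\le k$ and $v_i(B_i)=v_i(X_i^1)$. Then $R(B_i)\le kR(X_i)/K$. Applying Lemma~\ref{lem:dev}(a) to $X_i^1$ and Lemma~\ref{lem:dev}(b) to $B_i$ gives
\[
\sum_i\E[R(X_i^1)]\le6\cdot27\cdot\frac{1.1k}K+o(1)\le0.002.
\]
Call a diffuse item $t$ \emph{plain} if $\sum_\ell\prob[t\in X_\ell^1]\le0.1$. By the last display, the diffuse items that are not plain have total revenue at most $0.02$. Therefore
\begin{equation}\label{eq:plain}
\sum_{t\text{ plain}}R_t\ge\frac14-0.02-o(1)\ge\frac15.
\end{equation}

Let $t$ be plain and let $j\in\A(t)$. If $j\in X_\ell$ but $t\notin X_\ell\setminus X_\ell^1$, then one of three things happens: $b_{\ell t}\le\zeta R_t$, or $\zeta R_t<b_{\ell t}\le R_t/2$, or $t\in X^1_\ell$. We bound these using the definition of a shadow, Lemma~\ref{lem:good}, and plainness, respectively, and obtain
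\[
\sum_\ell\prob\big[j\in X_\ell,\ t\in X_\ell\setminus X_\ell^1\big]\ge0.55-0.1-0.19-0.1=0.16.
\]
Multiply by $R_j$ and sum over $j\in\A(t)$. Since $t\in X_\ell\setminus X_\ell^1$ implies $R(X_\ell)\le KR_t$,
\[
0.16\,R(\A(t))\le\sum_\ell\E\big[R(X_\ell)\,\mathbf 1\{t\in X_\ell\setminus X_\ell^1\}\big]\le1.1KR_t.
\]
Each shadow has revenue at least $R_t/(96k)$. Hence every plain item $t$ satisfies
\begin{equation}\label{eq:few}
|\A(t)|\le\frac{1.1}{0.16}\cdot96kK=M.
\end{equation}

\paragraph{Step 2: High bidders own a shadow.}
Let
\[
Z_i=\{t\in X_i:\ t\text{ is diffuse and }S_i\cap\A(t)=\emptyset\}.
\]
We show that
\begin{equation}\label{eq:own}
\sum_i\E[R(Z_i)]=o(1).
\end{equation}

First discard the bids on items of low value. Let $X_i^0=\{j\in X_i:v_i(j)<R_j/12\}$. Then $v_i(X_i^0)\le R(X_i^0)/12$, so Lemma~\ref{lem:dev}(a) gives $\sum_i\E[R(X_i^0)]=o(1)$. It remains to bound the revenue of $Y_i=Z_i\setminus X_i^0$.

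Let $S_i^0$ consist of the items of $S_i$ that are atypical or not diffuse. Typical items have $w_{ij}\le4R_j$, so Lemmas~\ref{lem:good} and~\ref{lem:diffuse} give
\begin{equation}\label{eq:s0}
\sum_i\E[w_i(S_i^0)]=o(1).
\end{equation}

Condition on $(v_i,b_i,S_i)$ with $Y_i\ne\emptyset$, and let $t$ maximize $v_i(t)$ over $Y_i$. Bounded demand and subadditivity give $v_i(Y_i)\le k\,v_i(t)$. Split $S_i\setminus S_i^0$ into the set $S_i^1$ of items with $R_j<R_t/(96k)$ and the set $S_i^2$ of the remaining items. Since $|S_i|\le k$ and $t\notin X_i^0$,
\[
w_i(S_i^1)\le\frac{R_t}{24}\le\frac{v_i(t)}2.
\]

No item $j\in S_i^2$ is a shadow of $t$. Therefore the numbers
\[
q_{\ell j}=\prob\big[b_{\ell j}>R_j/2,\ b_{\ell t}\le\zeta R_t\big]
\]
sum over $\ell$ to more than $0.1$. Each of them is below $z_0$, because $j$ is diffuse.

We divide the bidders other than $i$ into disjoint groups $G_j$, for $j\in S_i^2$, by round robin. The items take turns, and item $j$ picks the remaining bidder with the largest $q_{\ell j}$. Fewer than $k$ bidders are taken before the first pick of $j$. Each pick of $j$ is worth at least as much to $j$ as each of the at most $k-1$ picks that follow before its next turn. Consequently
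\[
\sum_{\ell\in G_j}q_{\ell j}\ge\frac{0.1-z_0}k-z_0\ge\frac1{20k}.
\]

Let $\mathcal E$ be the event that $p_{it}\le\zeta R_t$ and that, for every $j\in S_i^2$, some member of $G_j$ bids high on $j$. The first condition has probability at least $1/3$. Given that condition, the other bidders remain independent, and bidder $\ell$ bids high on $j$ with probability at least $q_{\ell j}$. The groups are disjoint, so
\[
\prob[\mathcal E]\ge\gamma:=\tfrac13\big(1-e^{-1/(20k)}\big)^k>0.
\]
On $\mathcal E$ we have $t\in L_i(Y_i)$. We also have $P_i\cap S_i^2=\emptyset$, since $\zeta w_{ij}\le4\zeta R_j<R_j/2$ for $j\in S_i^2$. Thus, on $\mathcal E$,
\[
v_i(P_i\cup L_i(Y_i))-w_i(P_i)\ge v_i(t)-w_i(S_i^1)-w_i(S_i^0)\ge\frac{v_i(Y_i)}{2k}-w_i(S_i^0).
\]
The left side is nonnegative outside $\mathcal E$ as well. Removing the conditioning and summing over $i$, Lemma~\ref{lem:dev}(c) and \eqref{eq:s0} give
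\[
\frac{\gamma}{2k}\sum_i\E[v_i(Y_i)]\le o(1)+\sum_i\E[w_i(S_i^0)]=o(1).
\]
By Lemma~\ref{lem:dev}(a), $\sum_i\E[R(Y_i)]=o(1)$. This proves \eqref{eq:own}.

\paragraph{Step 3: Too many high bidders.}
Fix a plain item $t$. The probabilities $z_{it}$ are each below $z_0$, and they sum to at least $0.55>2(M+1)z_0$. We can therefore greedily form $M+1$ disjoint groups of bidders, each with total probability in $[z_0,2z_0)$. By independence, every group contains a bidder who bids high on $t$ with probability at least
\[
\beta:=(1-e^{-z_0})^{M+1}>0.
\]

Now use the true coupling. The bundles $S_i$ are disjoint, so by \eqref{eq:few} at most $M$ of them meet $\A(t)$. Whenever $M+1$ bidders bid high on $t$, at least one of them has $t\in Z_i$. The event $t\in Z_i$ depends only on $(v_i,b_i,S_i)$, so its probability is the same under both constructions of $S_i$. Hence $\sum_i\prob[t\in Z_i]\ge\beta$ for every plain $t$, and \eqref{eq:plain} gives
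\[
\sum_i\E[R(Z_i)]\ge\frac\beta5.
\]
Since $\beta$ depends only on $k$, this contradicts \eqref{eq:own}. No critical sequence has demand at most $k$, and Theorem~\ref{thm:main} follows. \qed

\end{document}
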